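\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\trop{\mathbb{T}}
\newcommand\ut[1]{\mathcal{UT}_{#1}(\trop)}
\newcommand\mat[1]{\mathcal{M}_{#1}(\trop)}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Geometry and growth for tropical matrix identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the words of length $\ell$ over a fixed alphabet up to the semigroup identities of tropical matrices. For upper triangular matrices of any size $n\geq2$, the logarithm of the count lies between two explicit powers of $\ell$ with exponents in $(0,1)$. Hence the varieties generated by these matrices, by the bicyclic monoid and by each plactic monoid of finite rank at least two have free objects of intermediate growth. The same holds for full $2\times2$ matrices. For full matrices of size three or more the growth is exponential once the alphabet has eight letters, although every finitely generated semigroup of tropical matrices grows polynomially. Together these results give the growth type for every variety generated by the tropical matrices supported on a preorder. We also prove the limits predicted by some conjectures of Johnson and Tran, and disprove three others.
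\end{abstract}
\maketitle

\section{Introduction}
Let $\trop=\R\cup\{-\infty\}$, with maximum as addition and the usual sum as multiplication. Let $\mat n$ be the monoid of $n\times n$ matrices over $\trop$, and $\ut n$ its upper triangular submonoid. For words $w,v$, write $w\sim_n v$ if $w=v$ is an identity of $\ut n$, and $w\approx_n v$ if it is an identity of $\mat n$. Neither relation is equality \cite{I14,O15,IM}. Johnson and Tran \cite{JT}, building on \cite{DJK}, described $\sim_n$ by lattice polytopes and gave algorithms that list its classes.

In this paper we ask how many classes there are. Let $C_{n,m}(\ell)$ and $D_{n,m}(\ell)$ be the numbers of $\sim_n$-classes and of $\approx_n$-classes of words of length $\ell$ over $m$ letters. These are the growth functions of the free objects of rank $m$ in the varieties generated by $\ut n$ and $\mat n$. They bound the growth of every $m$-generated semigroup in those varieties. The number $\log D_{n,m}(\ell)$ also measures how much all max-plus automata with $n$ states can jointly learn about a word.

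Every finitely generated subsemigroup of $\mat n$ has polynomial growth \cite{AP}, but an identity concerns infinitely many such subsemigroups at once. The existence of an identity gives only a bound $O((m-\varepsilon)^\ell)$. Kambites \cite{K} gave explicit representations of the free objects for $\ut n$, and Shneerson \cite{Shn} constructed varieties whose free objects have intermediate growth, that is, superpolynomial and subexponential growth. When $n=m=2$ the polytopes of \cite{JT} are polygons, and classical estimates apply. We know of no earlier determination of the growth type for other $n,m\geq 2$.

\begin{theorem}\label{thm:ut}
Let $m,n\geq2$, and put
$$\alpha=2^{-(m-1)(n-1)},\qquad \beta=(m+1)^{-(m+1)(n-1)}.$$
Then $\log C_{n,m}(\ell)=\Omega(\ell^{1-\alpha})$ and $\log C_{n,m}(\ell)=O(\ell^{1-\beta})$.
\end{theorem}

So the growth is always intermediate, and for a fixed alphabet its exponent is $1-2^{-\Theta(n)}$. The bicyclic monoid has the same identities as $\ut2$ \cite{DJK}. The plactic monoid of rank $r$ embeds in some $\ut n$, and its identities all hold in $\ut r$ \cite{JK}. This gives the following.

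\begin{corollary}
In the variety generated by the bicyclic monoid, or by a plactic monoid of finite rank at least two, every finitely generated semigroup has subexponential growth, and the free objects of finite rank at least two have intermediate growth.
\end{corollary}

For full matrices the answer changes between sizes two and three. Since $D_{n,m}$ is submultiplicative, the rate $\rho_{n,m}=\lim_\ell D_{n,m}(\ell)^{1/\ell}$ exists, and $D_{n,m}(\ell)\geq\rho_{n,m}^\ell$ for all $\ell$. It is non-decreasing in $n$ and in $m$.

\begin{theorem}\label{thm:full}
Let $m\geq2$.
\begin{itemize}
\item[(i)] There is $\varepsilon=\varepsilon(m)>0$ with $\log D_{2,m}(\ell)=O(\ell^{1-\varepsilon})$.
\item[(ii)] If $m\geq8$, then $\rho_{3,m}\geq(m-6)^{1/301}$. Also $\rho_{21,2}\geq2^{1/903}$.
\item[(iii)] We have $\rho_{n,m}<m$ for every $n$, and $\rho_{n,m}\to m$ as $n\to\infty$.
\end{itemize}
\end{theorem}

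Part (ii) has no analogue over a field, where a finitely generated semigroup of $3\times3$ matrices satisfying a nontrivial identity has subexponential growth \cite{CO}. By contrast, the generic $3\times3$ matrices over the semifield of tropical rational functions generate the free object in (ii), which satisfies a nontrivial identity and grows exponentially.

The proofs show exactly which matrix entries cause exponential growth. For a preorder $\preceq$ on $\{1,\dots,n\}$, let $\mat\preceq$ be the monoid of matrices $A$ with $A_{ij}=-\infty$ unless $i\preceq j$.

\begin{theorem}[Growth Theorem]\label{thm:growth}
Let $F_m$ be the free object of rank $m$ in the variety generated by $\mat\preceq$.
\begin{itemize}
\item[(i)] If $\preceq$ is equality, then every $F_m$ has polynomial growth.
\item[(ii)] If there are distinct $i,j,k$ with $i\preceq j\preceq i$ and $k$ comparable to $i$, then $F_m$ has exponential growth for all $m\geq8$.
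\item[(iii)] In all other cases, $F_m$ has intermediate growth for all $m\geq2$.
\end{itemize}
\end{theorem}

Section \ref{sec:background} recalls the polytopes of \cite{JT}. In Section \ref{sec:critical} we show that only a vanishing proportion of the letters of any word contribute to their vertices. Section \ref{sec:lower} constructs words in which many letters contribute, and completes the proof of Theorem \ref{thm:ut}. Theorems \ref{thm:full} and \ref{thm:growth} are proved in Section \ref{sec:full}. Section \ref{sec:stats} treats the conjectures of \cite{JT}, and Section \ref{sec:summary} lists what remains open.

\subsection*{Notations}
The $t$-th letter of a word $w$ is $w_t$. The content $c(w)$ is the vector counting each letter of $w$, and $p_t=c(w_1\cdots w_{t-1})$. The coordinates of $p_t$ sum to $t-1$, so these points are distinct. For a linear functional $\lambda$ we abbreviate $\lambda(c(w))$ to $\lambda(w)$. A finite set is in convex position if each of its points is a vertex of its convex hull. Implied constants may depend on the alphabet and on $n$. Results of \cite{JT} are numbered as in its arXiv version.

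\section{Background}\label{sec:background}
Let $\Sigma$ have $m$ letters. An \emph{occurrence} of $u\in\Sigma^d$ in $w$ is a sequence of positions $\pi=(t_1<\dots<t_d)$ with $w_{t_i}=u_i$ for all $i$. Put $p(\pi)=(p_{t_1},\dots,p_{t_d})$ and
$$P_u(w)=\conv\{p(\pi):\pi\text{ is an occurrence of $u$ in $w$}\}\subseteq\R^{md}.$$

\begin{theorem}[{\cite[Theorem 2.4]{JT}, cf. \cite[Theorem 5.2]{DJK}}]\label{thm:JT}
For $n\geq2$, we have $w\sim_nv$ if and only if $P_u(w)=P_u(v)$ whenever $1\leq|u|\leq n-1$.
\end{theorem}

In \cite{JT} an occurrence is recorded by the contents of the factors between its positions. The two descriptions differ by an invertible affine map that depends only on $u$.

\begin{definition}
Fix $n\geq2$. A position of $w$ is \emph{critical} if it belongs to an occurrence $\pi$ of some $u$ with $|u|\leq n-1$ such that $p(\pi)$ is a vertex of $P_u(w)$. The \emph{trace} of $w$ on a set $E$ of positions is $\{(w_t,p_t):t\in E\}$.
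\end{definition}

For $|u|\leq n-1$, the polytope $P_u(w)$ is the convex hull of the points of occurrences that use only critical positions. So the trace of $w$ on its critical positions determines its $\sim_n$-class. Words of length $\ell$ have at most $(m\ell^m+1)^N$ different traces of size at most $N$.

\section{Counting critical positions}\label{sec:critical}
\subsection{Convex position along a staircase path}
The first lemma adapts the pigeonhole proof of the density form of Hilbert's cube lemma, due to Szemer\'edi \cite{Sz}.

\begin{lemma}\label{lem:cube}
Let $w$ be a word over $m$ letters, and let $T$ be a subset of $L$ consecutive positions. If $p(T)=\{p_t:t\in T\}$ is in convex position, then $|T|\leq12L^{1-\delta}$, where $\delta=(m+1)^{-m}$.
\end{lemma}
\begin{proof}
Assume $T\neq\emptyset$. We construct nonempty sets $T=T_0\supseteq T_1\supseteq\cdots$, and write $K_j=L/|T_j|$. Suppose $|T_j|\geq4$. Fewer than $|T_j|/2$ of the gaps between consecutive elements of $T_j$ exceed $2K_j$, so at least $|T_j|/4$ do not. Across such a gap the increment of $p$ has at most $(3K_j)^m$ possible values. Let $v_{j+1}\neq0$ be the most frequent one, and let $T_{j+1}$ be the set of left endpoints of gaps with this increment. Then
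$$p(T_{j+1})+\{0,v_{j+1}\}\subseteq p(T_j),\qquad 12K_{j+1}\leq48K_j(3K_j)^m\leq(12K_j)^{m+1}.$$

Suppose that we reach $T_{m+1}$. Then for some $x$ the set $p(T)$ contains $x+\sum_{j\in I}v_j$ for every $I\subseteq\{1,\dots,m+1\}$. Take a nontrivial linear relation $\sum_j\mu_jv_j=0$, and let $I=\{j:\mu_j>0\}$. By convex position, some linear functional $\lambda$ has its unique maximum on $p(T)$ at $x+\sum_{j\in I}v_j$. Then $\lambda(v_j)>0$ for $j\in I$ and $\lambda(v_j)<0$ for $j\notin I$. This gives $\sum_j\mu_j\lambda(v_j)>0$, a contradiction.

Hence $|T_j|<4$ for some $j\leq m$, and $L<12K_j\leq(12K_0)^{1/\delta}$.
\end{proof}

\subsection{Occurrences of longer words}
The positions in an occurrence cannot be moved independently, because they must stay in order. We therefore move whole clusters, at a scale where nothing obstructs them.

\begin{theorem}\label{thm:critical}
A word of length $\ell$ has $O(\ell^{1-(m+1)\beta})$ critical positions.
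\end{theorem}
\begin{proof}
Put $d=n-1$ and $R=(m+1)^{m+1}$, so that $\beta=R^{-d}$ and $\delta R=m+1$. Let $k_0=0$ and $k_j=\ell^{R^{j-d}}$ for $1\leq j\leq d$. We may assume that $\ell$ is large, so that $k_1\geq2$ and $k_j\leq k_{j+1}/2$.

For each critical position $t$, fix an occurrence $\pi$ witnessing this. Let $n_i$ be the number of other positions of $\pi$ within distance $k_i$ of $t$. Since $n_d\leq d-1$, there is a least $j\in\{0,\dots,d-1\}$ with $n_{j+1}\leq j$. Call it the \emph{level} of $t$. By minimality $n_i\geq i$ for all $i\leq j$, and so $n_j=n_{j+1}=j$. The \emph{cluster} of $t$ consists of the $j+1$ positions of $\pi$ within distance $k_j$ of $t$. All remaining positions of $\pi$ are more than $k_{j+1}$ away from $t$.

The \emph{shape} of $t$ is the set of pairs $(w_s,p_s-p_t)$ with $s$ in its cluster. For $i\leq j$, the $i$-th nearest other position of $\pi$ is within distance $k_i$. So there are $O((k_1\cdots k_j)^m)$ shapes at level $j$.

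Divide the positions of $w$ into $O(\ell/k_{j+1})$ intervals of at most $k_{j+1}/2$ elements. Let $T$ be the set of critical positions of level $j$ with a given shape in a given interval. We claim that $p(T)$ is in convex position. Otherwise some $p_t$ with $t\in T$ is a convex combination $\sum_s\mu_sp_s$ over $s\in T\setminus\{t\}$. In the occurrence $\pi$ fixed for $t$, replace the cluster of $t$ by the cluster of $s$. The new cluster spells the same word, and lies within distance $k_{j+1}/2+k_j\leq k_{j+1}$ of $t$. So the result is an occurrence $\pi_s\neq\pi$ of the same word. Since the shapes agree, $p(\pi)=\sum_s\mu_sp(\pi_s)$. This is impossible, as $p(\pi)$ is a vertex.

By Lemma \ref{lem:cube}, there are $O(\ell\theta_j)$ critical positions of level $j$, where $\theta_j=(k_1\cdots k_j)^mk_{j+1}^{-\delta}$. For $j\geq1$ we have $k_{j+1}^\delta=k_j^{m+1}$, so $\theta_j/\theta_{j-1}=k_j^{\delta-1}\leq1$. Finally, $\theta_0=k_1^{-\delta}=\ell^{-(m+1)\beta}$.
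\end{proof}

\section{Constructing many classes for $\ut n$}\label{sec:lower}
In the word $ba\,ba^2\cdots ba^N$ the points $p_t$ of the letters $b$ lie on a parabola, so each is selected by a linear functional. We nest this construction $(m-1)(n-1)$ times. Each position in an occurrence of $b^{n-1}$ will select points on $m-1$ parabolas at once. This is related to the fact that in a Minkowski sum of $m-1$ polygons in $\R^m$, every sum of vertices can be a vertex \cite{FW}.

Put $k=m-1$, $d=n-1$ and $J=kd$. Let $\Sigma=\{b,a_1,\dots,a_k\}$, and read the index of $a_j$ modulo $k$. Fix an integer $K\geq2$. Starting from $M_0=1$ and $X_0=b$, define for $1\leq j\leq J$
$$N_j=4^jKM_{j-1},\qquad M_j=N_jM_{j-1},\qquad X_j=\prod_{i=1}^{N_j}\bigl(X_{j-1}\,a_j^{\,i}\bigr).$$
The word $X_j$ has $M_j$ letters $b$. Since $KM_j=4^j(KM_{j-1})^2$ and $|X_j|/M_j\leq|X_{j-1}|/M_{j-1}+4^jK$, we have
\begin{equation}\label{eq:size}
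M_J=\Theta(K^{2^J-1}),\qquad|X_J|=O(K^{2^J}).
\end{equation}
A letter $b$ of $X_J$ has \emph{address} $(i_1,\dots,i_J)$ if, for each $j$, it lies in the $i_j$-th copy of $X_{j-1}$ within its copy of $X_j$.

For a linear functional $\lambda$, write $\eta_j=-\lambda(a_j)$ and $\mu_j=\lambda(X_j)$. Then
\begin{equation}\label{eq:mu}
\mu_j=N_j\bigl(\mu_{j-1}-\eta_j(N_j+1)/2\bigr).
\end{equation}
If position $t$ has address $(i_1,\dots,i_J)$, then
$$\lambda(p_t)=\sum_{j=1}^JL_j(i_j),\qquad\text{where }L_j(i)=\sum_{h=1}^{i-1}(\mu_{j-1}-\eta_jh).$$
Call $y\in\Z^J$ \emph{admissible} if $N_j/4<y_j\leq N_j/2$ when $k$ divides $j$, and $N_j/2+1<y_j<N_j$ otherwise. Each $N_j$ is a multiple of $4$ and is at least $8$, so there are at least $4^{-J}M_J$ admissible vectors.

\begin{lemma}\label{lem:select}
Let $y$ be admissible and $g\in\{0,k,\dots,J-k\}$. There is a functional $\lambda=\lambda_g$, negative on every $a_j$ and on $X_{g+k}$, for which $L_j$ has its unique maximum on $\{1,\dots,N_j\}$ at $N_j$ when $j\leq g$, and at $y_j$ when $g<j\leq g+k$.
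\end{lemma}
\begin{proof}
Put $\mu_g=M_g$. For $j=g+1,\dots,g+k$ in turn, put $\eta_j=\mu_{j-1}/(y_j-\frac12)$ and define $\mu_j$ by \eqref{eq:mu}, so that
$$\mu_j=N_j\mu_{j-1}\Bigl(1-\frac{N_j+1}{2y_j-1}\Bigr).$$
This specifies $\lambda$ once on each of $a_1,\dots,a_k$. Choose $\lambda(b)$ so that $\lambda(X_g)=M_g$. Admissibility gives $0<\mu_j\leq M_j$ for $g\leq j<g+k$, and $\mu_{g+k}<0$. Hence for $g<j\leq g+k$,
$$0<\eta_j<4M_{j-1}/N_j\leq4^{-g}/K,$$
and $\mu_{j-1}-\eta_jh$ is positive for $h<y_j$ and negative for $h\geq y_j$. This proves the claim for these $j$.

The bounds $0<\eta_j<4^{-g}/K$ hold for all $j$, since $\eta_j$ has period $k$. By \eqref{eq:mu} we have $\mu_{j-1}>\mu_j/N_j$, so downward induction gives $\mu_j\geq M_j$ for $j\leq g$. For $1\leq j\leq g$ it follows that $\eta_jN_j<4^{j-g}M_{j-1}\leq\mu_{j-1}$. So $L_j$ is strictly increasing.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:ut}}]
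By Theorem \ref{thm:critical} and the count of traces in Section \ref{sec:background}, $\log C_{n,m}(\ell)=O(\ell^{1-(m+1)\beta}\log\ell)$. This gives the upper bound.

For the lower bound, let $y$ be admissible. To an occurrence $(t_1,\dots,t_d)$ of $b^d$ in a word $w$ assign the score
$$\bigl(\lambda_{J-k}(p_{t_1}),\ \lambda_{J-2k}(p_{t_2}),\ \dots,\ \lambda_0(p_{t_d})\bigr).$$
Let $\Lambda_y(w)$ be the lexicographically largest score. It depends only on $P_{b^d}(w)$, and hence only on the $\sim_n$-class of $w$.

We find the best occurrence in $X_J$ one position at a time. By Lemma \ref{lem:select}, each copy of $X_{g+k}$ has a unique $b$ maximising $\lambda_g$. For $g=J-k$ this determines $t_1$. Suppose that $g=J-sk>0$ and that $t_s$ is such a maximiser. Then $t_s$ is the last $b$ in a copy of $X_g$. As $y_{g+1}<N_{g+1}$, the next copy of $X_g$ is reached by adding one to coordinate $g+1$ of the address. The functional $\lambda_{g-k}$ is negative on $X_g$ and on all letters between copies of $X_g$. So among the letters $b$ after $t_s$ it has a unique maximiser $t_{s+1}$, which lies in this next copy.

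Thus the best occurrence is unique. The address of its last position $t(y)$ is $y$ with one added in the coordinates $sk+1$ for $1\leq s<d$. In particular its first coordinate is less than $N_1$, whereas the other positions of the occurrence have first coordinate $N_1$. Let $T$ be the set of all $t(y)$. Then $|T|\geq4^{-J}M_J$, and the best occurrence for $y$ meets $T$ only in $t(y)$.

Every $b$ in $X_J$ is followed by $a_1$. For $S\subseteq T$, form $X^S$ by changing $ba_1$ to $a_1b$ at each position in $S$. This strictly lowers every $\lambda_g$ at the letters $b$ that move, and changes nothing at the others. Therefore $\Lambda_y(X^S)=\Lambda_y(X_J)$ if and only if $t(y)\notin S$. So the $2^{|T|}$ words $X^S$ have distinct polytopes $P_{b^d}$. Appending letters $a_1$ does not change these polytopes. By \eqref{eq:size}, for large $\ell$ we may take $K=\Theta(\ell^{\alpha})$ and pad to length $\ell$. Then $|T|=\Omega(\ell^{1-\alpha})$.
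\end{proof}

\section{Identities for full matrix monoids}\label{sec:full}
\subsection{Matrices of size two}
Call a real $2\times2$ matrix $A$ \emph{even} if $A_{12}+A_{21}\leq A_{11}+A_{22}$. Fix a finite alphabet $\Gamma$. Call a morphism $\varphi:\Gamma^+\to\mat2$ \emph{even} if each letter has even image, and \emph{generic} if in addition the $4|\Gamma|$ entries of these images are linearly independent over $\mathbb Q$. Generic morphisms are dense among even ones. The \emph{profile} of $w$ is the function sending each even $\varphi$ to the matrix $\varphi(w)$, taken up to adding a constant to all entries.

\begin{proposition}\label{prop:profile}
There is $\eta>0$ such that the words of length $\ell$ over $\Gamma$ have at most $\exp O(\ell^{1-\eta})$ profiles.
\end{proposition}
\begin{proof}
Multiplying a row vector $(y_1,y_2)$ by an even matrix $A$ changes the difference $\xi=y_2-y_1\in[-\infty,\infty]$ to
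$$\min\bigl(\max(\xi,A_{12}-A_{22}),\,A_{11}-A_{21}\bigr)+A_{22}-A_{11}.$$
Let $\varphi$ be generic, and let $h$ be the linear functional with $h(a)=\varphi(a)_{11}-\varphi(a)_{22}$ for $a\in\Gamma$. For a position $t$ of $w$, with $A=\varphi(w_t)$, put
$$U_t=h(p_t)+A_{12}-A_{22},\qquad V_t=h(p_t)+A_{11}-A_{21}.$$
Just before position $t$, use the coordinate $\zeta=\xi+h(p_t)$. Then position $t$ acts by the \emph{raise} $\zeta\mapsto\max(\zeta,U_t)$ followed by the \emph{cap} $\zeta\mapsto\min(\zeta,V_t)$. The composite of these $2\ell$ operations, evaluated at $\mp\infty$, gives the two numbers $\varphi(w)_{i2}-\varphi(w)_{i1}+h(w)$.

By genericity the $U_t$ are distinct, and so are the $V_t$. Of two raises, call the one with larger threshold \emph{stronger}; of two caps, the one with smaller threshold. A \emph{record} is an operation stronger than all later ones of its kind. Split the sequence of records into maximal runs of one kind, and call the first record of each run a \emph{leader}.

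\emph{Step 1: all subsequences containing the leaders have the same composite.} An operation can be deleted from a sequence without changing the composite if (a) some later operation is a stronger one of the same kind, or (b) its immediate predecessor is. Rule (b) is clear. For (a), a raise with threshold $U$ does not change $\max(\zeta,U)$. The relation $\max(\zeta,U)=\max(\zeta',U)$ is preserved by all raises and caps, and a stronger raise turns it into equality. The argument for caps is dual.

Take a subsequence containing the leaders, and a non-leader $o$ in it. In the full sequence, let $o^+$ be the first record of the same kind at or after $o$. It is the strongest operation of that kind in this range. If $o^+$ is a leader, delete $o$ by (a). Otherwise $o$ lies after the leader of the run of $o^+$ and before the next leader, if there is one. So each remaining non-leader has the same kind as the last leader before it, and is weaker. Delete these by (b). Only the leaders remain.

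\emph{Step 2: few positions ever carry a leader.} Let $E(w)$ be the set of positions carrying a leader for at least one generic $\varphi$. We count those carrying a raise; caps are treated in the same way. Suppose that the raise at $t$ is a leader. Let $t_0\leq t$ be the position of the previous record, which is a cap, and put $t_0=-\infty$ if there is none. Then $U_s<U_t$ for all $s>t_0$ with $s\neq t$. Fix an integer $k$ with $1\leq k\leq\ell$.

If $t-t_0\geq k$, then $t$ is the unique maximiser of $h(p_s)$ among positions $s$ with $w_s=w_t$ and $|s-t|<k$. So within an interval of $k$ positions, all such $t$ with a given letter have their points $p_t$ in convex position. By Lemma \ref{lem:cube} there are $O(\ell k^{-\delta})$ such $t$ in total, where now $\delta=(|\Gamma|+1)^{-|\Gamma|}$.

If $t-t_0<k$, the triple $(w_{t_0},w_t,p_t-p_{t_0})$ has $O(k^{|\Gamma|})$ possible values. No pair of positions $(t_0',t')$ with $t'>t$ has the same triple. For otherwise $t_0'>t_0$, and
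$$0>U_{t'}-U_t=h(p_{t'}-p_t)=h(p_{t_0'}-p_{t_0})=V_{t_0'}-V_{t_0}>0.$$
So the triple determines $t$, independently of $\varphi$. Taking $k=\lceil\ell^{1/(|\Gamma|+1)}\rceil$ gives $|E(w)|=O(\ell^{1-\delta/(|\Gamma|+1)})$.

By Step 1, the content of $w$ and its trace on $E(w)$ determine the differences within each row of $\varphi(w)$ for all generic $\varphi$, and so by continuity for all even $\varphi$. Reversing $w$ and transposing the matrices gives the differences within each column in the same way. These differences determine the profile. Counting traces proves the proposition with $\eta=\delta/(|\Gamma|+2)$.
\end{proof}

It remains to recover the additive constant. On short factors we use a hyperplane arrangement, as Elizalde and Woods do in counting inference functions \cite{EW}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:full}(i)}]
Let $B(\ell)$ be the number of words of length $\ell$ over $\Gamma$ up to agreement under all even morphisms. Suppose first that $k\leq\ell$ are powers of two. Halve $w$ repeatedly until the factors have length $k$. If $A$ and $A'$ are the images of the two halves of a factor, then
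$$(A\odot A')_{11}-A_{11}-A'_{11}=\max\bigl(0,\ (A_{12}-A_{11})+(A'_{21}-A'_{11})\bigr).$$
The right side is determined by the profiles of the halves. So the function $\varphi\mapsto\varphi(w)$ is determined by the profiles of all the factors, including $w$, together with
$$F(\varphi)=\sum_u\varphi(u)_{11},$$
where $u$ runs over the $\ell/k$ shortest factors. By Proposition \ref{prop:profile}, the logarithm of the number of choices for the profiles is at most
$$\sum_{L=k,2k,4k,\dots,\ell}(\ell/L)\,O(L^{1-\eta})=O(\ell k^{-\eta}).$$

Regard $\varphi$ as a point of $\R^\kappa$, where $\kappa=4|\Gamma|$. Each $\varphi(u)_{11}$ is a maximum of linear forms with coefficients in $\{0,\dots,k\}$. The hyperplanes through the origin with normals in $\{-k,\dots,k\}^\kappa$ cut $\R^\kappa$ into $O(k^{\kappa^2})$ regions, which do not depend on $w$. On each closed region, $F$ is a linear form with coefficients in $\{0,\dots,\ell\}$. Hence
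$$\log B(\ell)=O(\ell k^{-\eta}+k^{\kappa^2}\log\ell).$$
Taking $k=\Theta(\ell^{1/(2\kappa^2)})$ gives $\log B(\ell)=O(\ell^{1-\varepsilon})$ with $\varepsilon=\eta/(2\kappa^2)$. Since $B$ is submultiplicative, binary expansion extends this to all $\ell$.

Now let $|\Sigma|=m$ and $\Gamma=\Sigma\times\{0,1\}$. For $S\subseteq\Sigma$ and $w\in\Sigma^\ell$, let $\chi_t$ be the parity of the number of letters from $S$ in $w_1\cdots w_{t-1}$. Let $w^S\in\Gamma^\ell$ have $t$-th letter $(w_t,\chi_t)$. By continuity, $\approx_2$ may be tested on morphisms $\varphi$ with real entries. Given one, let $S$ be the set of letters whose image is not even. With $Q$ the tropical permutation matrix of the transposition, put
$$\varphi'(a,\chi)=Q^{\chi}\varphi(a)Q^{\chi+1}\quad(a\in S),\qquad\varphi'(a,\chi)=Q^\chi\varphi(a)Q^\chi\quad(a\notin S).$$
Then $\varphi'$ is even and $\varphi'(w^S)=\varphi(w)Q^{\chi_{\ell+1}}$. So the content of $w$ and the classes of the $2^m$ words $w^S$ determine the $\approx_2$-class of $w$. Thus $D_{2,m}(\ell)\leq(\ell+1)^mB(\ell)^{2^m}$.
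\end{proof}

\subsection{Matrices of size three}
We build a word with $2^J$ empty slots and length $O(2^J)$, in which any chosen slot can be read by $3\times3$ matrices. The word is defined by a doubling recursion like that of the Zimin words. The binary address of the slot is stored in the ternary expansions of four real numbers. Two states extract these digits, through the errors of the trapezoidal and midpoint rules, and the third state reads the slot.

Let $\Gamma$ consist of six letters $f_1,f_2,f_3,f_4,e,\#$ and a set $\Delta$ of at least two further letters. For $j\geq1$ write $j=4h+i$ with $1\leq i\leq4$, and put $q=3^h$. Define
\begin{gather*}
H_j(y)=f_i^{\,q}\,e^{32(q-y)}\,\#\qquad(y\in\tfrac12\Z,\ 0\leq y\leq q),\\
G_j=\prod_{y=0}^{q-1}H_j(y)H_j(y+1),\qquad G_j'=e^3\#\prod_{y=0}^{q-1}H_j(y+\tfrac12)^2.
\end{gather*}
Let $Z_0$ be a single slot, and put
$$Z_j=Z_{j-1}\,G_j\,Z_{j-1}\,G_j'.$$
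A \emph{filling} of $Z_J$ is a word obtained by writing a letter of $\Delta$ in each of its $2^J$ slots, independently. We have $|H_j(y)|\leq34q$ and so $|G_jG_j'|\leq140q^2$. Since
$$\sum_{h\geq0}\sum_{i=1}^42^{-4h-i}9^h=\frac{15}{7},$$
the common length of the fillings is at most $301\cdot2^J$.

For $x\in[0,1)^4$ and $\tau\in\R$, define $\psi:\Gamma^*\to\mat2$ by
\begin{gather*}
\psi(f_i)=\diag\bigl(-\tfrac12x_i^2,\ x_i-1-\tfrac12x_i^2\bigr),\qquad\psi(e)=\diag\bigl(0,\tfrac1{32}\bigr),\\
\psi(\#)=\begin{pmatrix}0&0\\0&0\end{pmatrix},\qquad\psi(a)=\begin{pmatrix}\tau&\tau\\\tau&\tau\end{pmatrix}\quad(a\in\Delta).
\end{gather*}
Here diagonal matrices have $-\infty$ off the diagonal. Say that $u$ has \emph{value} $\nu(u)$ if $(0,0)\odot\psi(u)=(\nu(u),\nu(u))$. Values add under concatenation.

\begin{lemma}\label{lem:gadget}
Let $j=4h+i$ as above, and let $s_j$ be the distance from $3^hx_i$ to the nearest integer. Then $\nu(G_j)=s_j-s_j^2$ and $\nu(G_j')=\frac3{32}-s_j^2$.
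\end{lemma}
\begin{proof}
Put $z=qx_i=N+\theta$, where $N\in\{0,\dots,q-1\}$ and $0\leq\theta<1$. Then $s_j=\min(\theta,1-\theta)$ and
$$\nu(H_j(y))=-\tfrac12qx_i^2+\max(0,z-y).$$
In both $G_j$ and $G_j'$ the first terms add up to $-z^2$. In both, the second terms from the factors indexed by $y<N$ add up to $\sum_{y<N}(2z-2y-1)=z^2-\theta^2$, and those from $y>N$ vanish. Including $y=N$ and $\nu(e^3\#)=\frac3{32}$, we get
$$\nu(G_j)=\theta-\theta^2,\qquad\nu(G_j')=\tfrac3{32}-\theta^2+\max(0,2\theta-1).$$
These are the stated values.
\end{proof}

\begin{lemma}\label{lem:address}
For each slot of $Z_J$ there are $x$ and $\tau$ such that, in every filling, the prefix before that slot has strictly larger value than the prefix before any other slot. These values do not depend on the filling.
\end{lemma}
\begin{proof}
All letters of $\Delta$ have value $\tau$, which gives the last statement. Let $T_j$ be the value of a filling of $Z_j$. Give each slot an address $\epsilon\in\{0,1\}^J$, where $\epsilon_j=1$ if it lies in the second copy of $Z_{j-1}$ within its copy of $Z_j$. The prefix before this slot has value
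$$\sum_{j=1}^J\epsilon_j\omega_j,\qquad\text{where }\omega_j=T_{j-1}+\nu(G_j).$$
Let $\epsilon$ be the address of the chosen slot. It suffices to arrange that $\omega_j>0$ when $\epsilon_j=1$, and $\omega_j<0$ when $\epsilon_j=0$.

Choose $x_i$ so that $3^hx_i$ is within $\frac16$ of $\frac12\epsilon_{4h+i}$ in $\R/\Z$ whenever $4h+i\leq J$. This can be done from the largest $h$ downwards, because every point of $\R/\Z$ has a preimage under tripling within $\frac16$ of any prescribed point. Then $s_j\leq\frac16$ if $\epsilon_j=0$, and $s_j\geq\frac13$ if $\epsilon_j=1$.

By Lemma \ref{lem:gadget}, $T_j=2T_{j-1}+\sigma_j$, where
$$\sigma_j=\nu(G_j)+\nu(G_j')=\tfrac3{32}+s_j-2s_j^2\in\bigl[\tfrac3{32},\tfrac7{32}\bigr].$$
Choose $\tau=T_0$ so that $T_J=-\frac5{32}$. As $T_{j-1}$ is the mean of $T_j$ and $-\sigma_j$, every $T_j$ lies in $[-\frac7{32},-\frac3{32}]$. Therefore
$$2\omega_j=T_j+\nu(G_j)-\nu(G_j')=T_j+s_j-\tfrac3{32}\in\bigl[s_j-\tfrac5{16},\ s_j-\tfrac3{16}\bigr].$$
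Since $\frac16<\frac3{16}$ and $\frac13>\frac5{16}$, the signs are as required.
\end{proof}

\begin{proposition}\label{prop:read}
Any two distinct fillings of $Z_J$ are separated by a morphism $\varphi:\Gamma^+\to\mat3$ whose matrices have $-\infty$ in positions $(3,1)$ and $(3,2)$.
\end{proposition}
\begin{proof}
Choose a slot in which one filling has a letter $a^*$ and the other does not. Take $\psi$ from Lemma \ref{lem:address} for this slot. For $a\in\Gamma$, let $\varphi(a)$ have upper left block $\psi(a)$ and last row $(-\infty,-\infty,0)$. Let $\varphi(a)_{13}=\varphi(a)_{23}$ be $0$ if $a=a^*$, and $-\infty$ otherwise. For a filling $w$, the number $\max(\varphi(w)_{13},\varphi(w)_{23})$ is the largest value of a prefix immediately followed by $a^*$, or $-\infty$ if there is none. It is strictly larger for the first filling than for the second.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:full}(ii) and (iii)}]
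Take $|\Delta|=m-6$. Proposition \ref{prop:read} gives $(m-6)^{2^J}$ inequivalent words of one length between $2^J$ and $301\cdot2^J$. Letting $J\to\infty$ gives the bound on $\rho_{3,m}$.

To change alphabet we use the standard simulation of a prefix code. Let $\gamma$ map $\Gamma$ bijectively to a set of words over $\Sigma$, none of which is a prefix of another. Suppose that these words have $N$ proper prefixes in all, including the empty word $1$. Given $\varphi:\Gamma^+\to\mat3$ and $a\in\Sigma$, define a matrix $\hat\varphi(a)$ with $3\times3$ blocks indexed by the proper prefixes. Its $(u,ua)$ block is the identity if $ua$ is a proper prefix. Its $(u,1)$ block is $\varphi(g)$ if $ua=\gamma(g)$. All other entries are $-\infty$. The $(1,1)$ block of $\hat\varphi(\gamma(w))$ is then $\varphi(w)$. So distinct fillings have $\approx_{3N}$-inequivalent images under $\gamma$.

With $|\Delta|=2$ and code $\{a,b\}^3$ we have $N=7$, which gives $\rho_{21,2}\geq2^{1/903}$. Next let $|\Sigma|=m$ and $|\Delta|=m^s$. Encode $f_1,\dots,f_4,e,\#$ by six words of $\{a,b\}^3$. Encode $\Delta$ by a seventh such word followed by the words of $\Sigma^s$. This gives $\rho_{n,m}\geq m^{s/(s+903)}$ for all large $n$, and $s$ is arbitrary.

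Finally, $\mat n$ satisfies a nontrivial two-letter identity \cite{IM}. Its sides have a common length $L$, so $\rho_{n,m}^L\leq D_{n,m}(L)<m^L$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:growth}}]
In case (i) the monoid is commutative. In case (ii), the matrices supported on the indices $i,j,k$ include all those of Proposition \ref{prop:read}, or all their transposes. Transposition only reverses words, so the growth is exponential.

In case (iii), each connected component of the comparability graph is either partially ordered or a pair of equivalent elements. So $\mat\preceq$ embeds in a finite direct product of copies of $\ut n$ and $\mat2$, and $F_m$ has at most $C_{n,m}(\ell)D_{2,m}(\ell)$ elements of length $\ell$. It has at least $C_{2,m}(\ell)$, because $\mat\preceq$ contains a copy of $\ut2$. Now apply Theorems \ref{thm:ut} and \ref{thm:full}(i).
\end{proof}

\section{Statistics on $\ut n$: the conjectures of Johnson and Tran}\label{sec:stats}
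In this section $\Sigma=\{a,b\}$ and $r\in(0,1)$ is fixed. When $r\ell$ is an integer, let $W_\ell$ be the set of words with content $(r\ell,(1-r)\ell)$. Implied constants may depend on $r$. A \emph{neighbour} of a word is obtained by swapping two adjacent distinct letters. An \emph{isoterm} is a word that is alone in its class.

\subsection{Adjacent swaps}
Conjecture 6.6 of \cite{JT} predicts in part that a random $\sim_2$-equivalent neighbour of a random word is $\sim_3$-equivalent to it with probability tending to one. This is true with any $n$ in place of $3$.

\begin{proposition}
Fix $n\geq2$, and let $w$ be uniform in $W_\ell$. With probability tending to one, a proportion $1-o(1)$ of the neighbours of $w$ are $\sim_n$-equivalent to $w$.
\end{proposition}
\begin{proof}
Let $w^{(t)}$ be $w$ with positions $t$ and $t+1$ exchanged. It is also uniform in $W_\ell$, and has the same trace as $w$ on all other positions. If $t$ and $t+1$ are critical in neither word, then each polytope of either word contains the vertices of its counterpart, so $w\sim_nw^{(t)}$. By Theorem \ref{thm:critical}, the expected number of inequivalent neighbours is therefore $O(\ell^{1-\beta})$. At most $2\sum_{i\leq\theta\ell}\binom\ell i$ words have at most $\theta\ell$ neighbours, and this is $o(|W_\ell|)$ for a small fixed $\theta>0$. Markov's inequality completes the proof.
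\end{proof}

On the other hand, classes need not be connected by adjacent swaps. The next result disproves Conjectures 6.2 and 6.3 of \cite{JT}.

\begin{proposition}
For each $n\geq4$ there is a word that is not an isoterm for $\ut n$, but is $\sim_n$-equivalent to none of its neighbours.
\end{proposition}
\begin{proof}
Substitute $a^2$ for $a$ and $b^2$ for $b$ in a nontrivial two-letter identity of $\ut n$, and let $w$ be one side of the result. Then $w$ is not an isoterm and has no factor $aba$. Every swap turns $aabb$ into $abab$, or $bbaa$ into $baba$, and so creates this factor. A word has the factor $aba$ exactly when the least value of $t_3-t_1$ over occurrences of $aba$ is $2$. As $t_3-t_1$ is linear in $p(\pi)$, this property depends only on $P_{aba}$ (compare \cite[Lemma 2.1]{Aird}).
\end{proof}

\subsection{Isoterms and large classes}
Theorem \ref{thm:ut} shows that $W_\ell$ contains at most $\exp O(\ell^{1-\beta})$ isoterms for $\ut n$. This is a strong form of the limit in \cite[Conjecture 6.5]{JT}, which says that isoterms form a vanishing proportion of the words. The limit in \cite[Conjecture 6.8]{JT} says that for $n=2$ they also form a vanishing proportion of the classes. To prove it we use the fact that a convex lattice polygon of area $S$ has $O(1+S^{1/3})$ vertices \cite{An}.

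\begin{proposition}
The set $W_\ell$ has $\exp(\ell^{2/3+o(1)})$ classes under $\sim_2$, and contains at most $\exp O(\ell^{1/2}\log\ell)$ isoterms for $\ut2$.
\end{proposition}
\begin{proof}
The polygons $P_a(w)$ and $P_b(w)$ have $O(\ell^{2/3})$ vertices, which bounds the number of classes from above. For the lower bound we use Jarn\'ik's polygons \cite{Ja}. Take any set of primitive vectors $(x,y)\in\{1,\dots,K\}^2$, and concatenate the words $a^xb^y$ in order of decreasing slope. For a suitable $K=\Theta(\ell^{1/3})$ we can prepend a power of $b$ and append a positive power of $a$ to reach $W_\ell$. The chosen vectors are the non-horizontal edges of the upper boundary of $P_a$. This gives $2^{\Omega(K^2)}$ classes.

Now let $w$ be an isoterm, and let $Q_0,\dots,Q_{N+1}$ be the vertices on the upper boundary of $P_a(w)$, from left to right. It suffices to show that $N=O(\sqrt\ell)$, since reversing words and exchanging letters then bounds all vertices of both polygons.

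For $1\leq i\leq N$, the edge entering $Q_i$ has positive slope, so the letter $a$ at $Q_i$ is preceded by a letter $b$. Put $Q=\conv\{Q_1,\dots,Q_N\}$. These $2N$ letters show that $Q\subseteq P_a(w)$ and $Q-(0,1)\subseteq P_b(w)$. A swap moves the staircase path $(p_t)$ across a unit square. Suppose that the square lies in $Q$ and that the swap avoids those $2N$ letters. Then the old and new points of the moved $a$ lie in $Q$, and those of the moved $b$ lie in $Q-(0,1)$. Neither polygon changes, which is impossible for an isoterm.

Let $1\leq i<N$ and $Q_{i+1}-Q_i=(x,y)$. These vectors are distinct and their coordinates sum to at most $\ell$. So all but $O(\sqrt\ell)$ of them have $x\geq2$ and $2\leq y\leq\sqrt\ell$. For such an edge consider the triangle with corners $Q_i$, $Q_i+(x,0)$ and $Q_{i+1}$. The factor of $w$ from $Q_i$ to $Q_{i+1}$ begins with $a$ and ends with $b$. If it contains $ba$, the square of that swap lies in the triangle, because its upper left corner belongs to $P_a(w)$. Otherwise the factor is $a^xb^y$, and the square of its only swap lies in the triangle because $x,y\geq2$. In both cases the swap avoids the first and last letters of the factor. Hence the triangle is not contained in $Q$, and $Q_i+(x,0)$ lies below the chord $Q_1Q_N$.

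It follows that $Q_{i+1}$ is less than $\sqrt\ell$ vertically above this chord. All such vertices lie in a parallelogram of area at most $\ell^{3/2}$, so there are $O(\sqrt\ell)$ of them.
\end{proof}

Conjecture 6.9 of \cite{JT} states that for $r=\frac12$ the largest $\sim_2$-class in $W_\ell$ is that of a word $ab^k(ab)^ja^kb$.

\begin{proposition}
This conjecture fails for all sufficiently large even $\ell$.
\end{proposition}
\begin{proof}
By \cite[Example 4.12]{JT}, the size of that class is the number of Dyck paths of length $2j$ and height at most $k$, where $\ell=2(j+k+1)$. These are closed walks on a path graph with $k+1$ vertices, so their number is at most
$$\Bigl(2\cos\frac\pi{k+2}\Bigr)^{2j}\leq2^\ell\,4^{-k}\exp\Bigl(-\frac{\pi^2j}{(k+2)^2}\Bigr)\leq2^\ell\exp(-\Omega(\ell^{1/3})).$$
Baxter \cite{Ba} showed that if $N\geq2$ generic plane vectors are put in random order, then the convex hull of the resulting walk has on average $2\sum_{i\leq N}1/i$ vertices. For arbitrary steps with positive first coordinate this is an upper bound, since vertices survive small perturbations. For uniform $w\in W_\ell$, the increments of $p_t$ between consecutive letters $a$ are exchangeable. So $P_a(w)$ has on average $O(\log\ell)$ vertices, and by symmetry so does $P_b(w)$. By Markov's inequality, half of $W_\ell$ is covered by $\exp O(\log^2\ell)$ classes. One of them has size at least $2^\ell\exp(-O(\log^2\ell))$.
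\end{proof}

\section{Summary}\label{sec:summary}
Triangular tropical matrices of any fixed size, and full matrices of size two, retain only $O(\ell^{1-\varepsilon})$ bits about a word of length $\ell$. Over eight or more letters, full matrices of size three retain $\Omega(\ell)$ bits.

We have not found the exact exponent of $\log C_{n,m}(\ell)$, except that it is $2/3$ for $n=m=2$. The growth type of $D_{n,m}$ remains open for the finitely many pairs with $3\leq n\leq20$ and $2\leq m\leq7$. Of the conjectures in \cite{JT}, we have not treated the monotonicity assertions, the case $n=3$ of Conjectures 6.2 and 6.3, or the part of Conjecture 6.6 about a uniform element of the whole $\sim_2$-class.

\begin{thebibliography}{99}
\bibitem{Aird} T. Aird, Identities of tropical matrices and plactic monoids, arXiv:2103.01704.
\bibitem{An} G. E. Andrews, A lower bound for the volume of strictly convex bodies with many boundary lattice points, \emph{Trans. Amer. Math. Soc.} 106 (1963), 270--279.
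\bibitem{Ba} G. Baxter, A combinatorial lemma for complex numbers, \emph{Ann. Math. Statist.} 32 (1961), 901--904.
\bibitem{CO} F. Ced\'o and J. Okni\'nski, Semigroups of matrices of intermediate growth, \emph{Adv. Math.} 212 (2007), 669--691.
\bibitem{AP} F. d'Alessandro and E. Pasku, A combinatorial property for semigroups of matrices, \emph{Semigroup Forum} 67 (2003), 22--30.
\bibitem{DJK} L. Daviaud, M. Johnson and M. Kambites, Identities in upper triangular tropical matrix semigroups and the bicyclic monoid, \emph{J. Algebra} 501 (2018), 503--525.
\bibitem{EW} S. Elizalde and K. Woods, Bounds on the number of inference functions of a graphical model, arXiv:math/0610233.
\bibitem{FW} K. Fukuda and C. Weibel, $f$-vectors of Minkowski additions of convex polytopes, \emph{Discrete Comput. Geom.} 37 (2007), 503--516.
\bibitem{I14} Z. Izhakian, Semigroup identities in the monoid of triangular tropical matrices, \emph{Semigroup Forum} 88 (2014), 145--161; erratum, 92 (2016), 733.
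\bibitem{IM} Z. Izhakian and G. Merlet, Semigroup identities of tropical matrices through matrix ranks, arXiv:1806.11028.
\bibitem{Ja} V. Jarn\'ik, \"Uber die Gitterpunkte auf konvexen Kurven, \emph{Math. Z.} 24 (1926), 500--518.
\bibitem{JK} M. Johnson and M. Kambites, Tropical representations and identities of plactic monoids, \emph{Trans. Amer. Math. Soc.} 374 (2021), 4423--4447.
\bibitem{JT} M. Johnson and N. M. Tran, Geometry and algorithms for upper triangular tropical matrix identities, arXiv:1806.01835.
\bibitem{K} M. Kambites, Free objects in triangular matrix varieties and quiver algebras over semirings, arXiv:1904.06094.
\bibitem{O15} J. Okni\'nski, Identities of the semigroup of upper triangular tropical matrices, \emph{Comm. Algebra} 43 (2015), 4422--4426.
\bibitem{Shn} L. M. Shneerson, Relatively free semigroups of intermediate growth, \emph{J. Algebra} 235 (2001), 484--546.
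\bibitem{Sz} E. Szemer\'edi, On sets of integers containing no four elements in arithmetic progression, \emph{Acta Math. Acad. Sci. Hungar.} 20 (1969), 89--104.
\end{thebibliography}
\end{document}
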